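# Sharp Bloch and Besov conditions for Volterra operators on Hardy and Bergman spaces of Dirichlet series

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $\beta\ge0$, and let $w_n=d(n)^\beta$ or $w_n=d_{\beta+1}(n)$, where $\zeta(s)^{\beta+1}=\sum d_{\beta+1}(n)n^{-s}$. The space $\mathcal H^2_w$ consists of the series $f=\sum a_nn^{-s}$ with
$$\|f\|_w^2=\sum|a_n|^2/w_n<\infty .$$
For $\beta>0$ these are the Bohr–Bergman spaces. For $\beta=0$ we get the Hardy space $\mathcal H^2$.

A *symbol* is a Dirichlet series $g=\sum_{n\ge2}b_nn^{-s}$ that converges in some half-plane. Its *spectrum* is $\{n:b_n\neq0\}$, and its Volterra operator is
$$T_gf(s)=-\int_s^{+\infty}f(u)g'(u)\,du=\sum_{N\ge2}\Big(\sum_{mn=N}a_mb_n\frac{\log n}{\log N}\Big)N^{-s}.$$
We write $\|T_g\|_w$ for the operator norm on $\mathcal H^2_w$. Let $\mathbb C_\theta=\{s=\sigma+it:\sigma>\theta\}$. A symbol lies in $\mathrm{Bloch}(\mathbb C_\theta)$ if it extends holomorphically to $\mathbb C_\theta$ with $(\sigma-\theta)|g'(s)|$ bounded. Put $\|g\|_B=\sup_{\mathbb C_0}\sigma|g'(s)|$. The subspace $\mathrm{Bloch}_0(\mathbb C_0)$ is defined by $\sup_t\sigma|g'(\sigma+it)|\to0$ as $\sigma\to0$. Implied constants depend only on $w$ unless indicated.

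### Known results

The main theorem of Bommier-Hato [BH, Theorem 1] says, for $\beta>0$:

* **(a)** If $g\in\mathrm{Bloch}(\mathbb C_0)$ involves only finitely many primes, then $T_g$ is bounded.
* **(b)** If $g\in \mathrm{BMOA}(\mathbb C_0)$, then $T_g$ is bounded.
* **(c)** If $T_g$ is bounded, then $g\in\mathrm{Bloch}(\mathbb C_{1/2})$.

That paper leaves open whether (a) holds for infinitely many primes.

For $\mathcal H^2$, Brevig, Perfekt and Seip [BPS, Theorem 2.3] had proved (b) and the necessary condition $g\in \mathrm{BMOA}(\mathbb C_{1/2})$. Chen and Wang [CW] extended (b) to other exponents and treated linear symbols; see the account in [GLQ], which studies a different scale of Bergman spaces. Recent work on Hardy spaces concerns essential norms [R1], dependence on the exponent [R2] and coefficient criteria [R3]. To my knowledge, (a) has not been improved, and $\mathrm{Bloch}(\mathbb C_{1/2})$ and $\mathrm{BMOA}(\mathbb C_{1/2})$ remain the best known necessary conditions on boundary regularity, for $\beta>0$ and $\beta=0$ respectively.

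### New results

The first theorem replaces (c) by an optimal estimate. It also improves the necessary condition of [BPS] for $\mathcal H^2$. Write $s=\frac12+\varepsilon+it$, let $d\mu=\varepsilon^{-2}d\varepsilon\,dt$ be hyperbolic area, and put $Q_T=\{0<\varepsilon\le1,\ T\le t\le T+1\}$.

**Theorem 1.** *Let $\beta\ge0$ and $\|T_g\|_w\le1$. Uniformly for $T\in\mathbb R$ and $0<\tau\le\frac12$,*
$$\iint_{Q_T}\big(\varepsilon|g'(s)|-\tau\big)_+^2\,d\mu\lesssim\log\frac1\tau. \tag{1}$$
*Moreover:*

1. *$\mu\{s\in Q_T:\varepsilon|g'(s)|>\tau\}\lesssim\tau^{-2}\log(1/\tau)$.*
2. *$g$ lies uniformly locally in every analytic Besov space $B_q$ with $q>2$; that is, $\iint_{Q_T}(\varepsilon|g'|)^q\,d\mu\lesssim_q1$. Also $g\in\mathrm{BMOA}(\mathbb C_{1/2})$.*
3. *For $0<\varepsilon\le\frac1{16}$ and all $t$,*
$$|g(\tfrac12+\varepsilon+it)|\lesssim\sqrt{\log\tfrac1\varepsilon\,\log\log\tfrac1\varepsilon}.$$

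*For every $w$, the bounds in (1), part 1 and part 3 are of optimal order as $\tau\to0$ and $\varepsilon\to0$. Part 2 fails for $q=2$: some bounded $T_g$ has $\iint_{Q_0}|g'|^2\,d\varepsilon\,dt=\infty$.*

Statement (c) is the endpoint $q=\infty$ of part 2. The Bloch and BMOA conditions allow growth of order $\log(1/\varepsilon)$ in part 3.

The second theorem determines exactly the spectra for which (a) holds. For $\Lambda\subset\{2,3,\dots\}$ and $k\in\mathbb Z$ put
$$\Lambda_k=\{n\in\Lambda:2^k\le\log n<2^{k+1}\},\qquad \eta_k(m)=\max_{n\in\Lambda_k}\frac{w_m}{w_{mn}},\qquad A(\Lambda)=\sup_{m\ge1}\sum_{k:\,2^k\ge\log m}\eta_k(m),$$
with $\max\emptyset=0$. Let $C(\Lambda)$ be the supremum of $\|T_g\|_w$ over symbols with spectrum in $\Lambda$ and $\|g\|_B\le1$.

**Theorem 2.** *For $\beta\ge0$ and every $\Lambda$,*
$$A(\Lambda)\lesssim C(\Lambda)^2\lesssim1+A(\Lambda).$$
*If $A(\Lambda)=\infty$, then $T_g$ is unbounded for some $g\in\mathrm{Bloch}_0(\mathbb C_0)$ with spectrum in $\Lambda$.*

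Let $P(n)$ be the largest prime factor of $n$, and let $\mathcal P_k$ be the set of primes with $2^k\le\log p<2^{k+1}$. For a nonempty set $S$ of primes, let $\mathbb N_S$ be the set of positive integers with all prime factors in $S$, and put $\nu(S)=\#\{k:S\cap\mathcal P_k\ne\emptyset\}$.

**Theorem 3.** *Let $\beta>0$.*

1. *If $S$ is finite and $g$ has spectrum in $\mathbb N_S$, then $T_g$ is bounded **if and only if** $g\in\mathrm{Bloch}(\mathbb C_0)$, and*
$$|S|^{-1}\|g\|_B\lesssim\|T_g\|_w\lesssim\sqrt{\nu(S)}\,\|g\|_B .$$
*Both factors are of optimal order for every $S$. For the first $d$ primes, $\nu(S)\asymp\log\log(d+2)$.*
2. *If $S$ is any infinite set of primes, then $T_g$ is unbounded for some $g\in\mathrm{Bloch}_0(\mathbb C_0)$ with spectrum in $\mathbb N_S$.*
3. *Let $u:[1,\infty)\to[1,\infty)$ be nondecreasing. Then $T_g$ is bounded for every $g\in\mathrm{Bloch}(\mathbb C_0)$ with spectrum in $\{n:P(n)\le n^{1/u(n)}\}$ if and only if*
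$$\int_e^\infty\frac{dx}{u(x)^\beta\,x\log x}<\infty .$$

Part 2 answers the question of [BH]. By part 3, the hypothesis in (a) that $P(n)$ be bounded can be relaxed to $P(n)\le n^{1/(\log\log n)^a}$ for large $n$, precisely when $a>1/\beta$. I do not obtain a function-theoretic characterization of boundedness for arbitrary symbols.

## 2. Preliminaries

The weight $w$ is multiplicative, and $w_{p^l}=v_l$ does not depend on $p$. The sequence $(v_l)$ is nondecreasing, with $v_0=1$ and $v_l\asymp(l+1)^\beta$. In particular $w_m\le w_{mn}$.

We use the estimates of Chebyshev and Mertens freely. They give $\sum_{p\in\mathcal P_k}1/p\asymp1$ for $k\ge-1$. For $l=1,2$, $x\ge2$ and $0<\varepsilon\le1$, they also give
$$\sum_{p\le x}\frac{(\log p)^l}{p}\lesssim(\log x)^l,\qquad\sum_p\frac{(\log p)^l}{p^{1+2\varepsilon}}\lesssim\varepsilon^{-l}. \tag{2}$$
Write $f_\sigma=f(\sigma+\cdot)$. Since $4\int_0^\infty N^{-2\sigma}\sigma\,d\sigma=(\log N)^{-2}$, we have the Littlewood–Paley identity
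$$\|T_gf\|_w^2=4\int_0^\infty\|f_\sigma g'_\sigma\|_w^2\,\sigma\,d\sigma. \tag{3}$$

### Transfer from the Hardy space

**Lemma 4.** *Let $B$ be a bounded operator on $\mathcal H^2$ with matrix $(B_{N,m})$. Let $\theta(m)\ge0$ satisfy $\theta(m)\ge1/w_N$ whenever $B_{N,m}\ne0$. Then, for Dirichlet polynomials $f$,*
$$\|Bf\|_w^2\le\|B\|_{\mathcal H^2}^2\sum_m|a_m|^2\theta(m).$$

*Proof.* For $x>0$ let $f^{x}=\sum_{\theta(m)>x}a_mm^{-s}$. If $1/w_N>x$, the $N$-th coefficients of $Bf$ and $Bf^x$ agree. Hence
$$\|Bf\|_w^2=\int_0^\infty\sum_{1/w_N>x}|(Bf)_N|^2\,dx\le\|B\|_{\mathcal H^2}^2\int_0^\infty\|f^x\|_{\mathcal H^2}^2\,dx .$$
The last integral equals $\sum|a_m|^2\theta(m)$. ∎

Taking $\theta(m)=1/w_m$ gives the inequality stated in [BH, Lemma 9]:
$$\|T_g\|_w\le\|T_g\|_{\mathcal H^2}. \tag{4}$$

### Testing on reproducing kernels

Let $z=(z_p)$ be a sequence in the unit disc indexed by the primes, and let $z(n)$ be its completely multiplicative extension. For finitely supported $z$ put
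$$K_z=\sum_nw_n\overline{z(n)}\,n^{-s},\qquad k_z=\frac{K_z}{\|K_z\|_w},\qquad L(z)=\frac{\|K_z'\|_w}{\|K_z\|_w}.$$
Let $\kappa(g)=\sup_z\|T_gk_z\|_w$. Since $k_0=1$, we have $\|g\|_w\le\kappa(g)\le\|T_g\|_w$. Testing on kernels that involve finitely many primes goes back to [BPS, §7]. We need a vector-valued form of this test.

**Lemma 5.** *Let $\kappa(g)<\infty$, and let $z$ vanish outside a finite set $S$. For $r$ with no prime factor in $S$, put*
$$H_r(z)=\sum_{m\in\mathbb N_S}b_{mr}\log(mr)\,z(m).$$
*Then, with $0/0=0$,*
$$\sum_r\frac{|H_r(z)|^2}{w_r\,(\log r+L(z))^2}\le\|T_gk_z\|_w^2 .$$

*Proof.* Write $T_gk_z=\sum c_NN^{-s}$. For $m\in\mathbb N_S$,
$$c_{mr}\log(mr)=\|K_z\|_w^{-1}\sum_{m_1m_2=m}w_{m_1}\overline{z(m_1)}\,b_{m_2r}\log(m_2r).$$
Multiply by $z(m)$ and sum over $m\in\mathbb N_S$. All sums converge absolutely, and we get
$$\sum_mc_{mr}\log(mr)z(m)=\|K_z\|_wH_r(z).$$
By the Cauchy–Schwarz and Minkowski inequalities, the left side has modulus at most
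$$\Big(\sum_m|c_{mr}|^2/w_m\Big)^{1/2}\|K_z\|_w\,(L(z)+\log r).$$
Rearrange, square and sum over $r$, using $w_{mr}=w_mw_r$. ∎

To estimate $L(z)$, let $N$ be a random integer with $\mathbb P(N=n)=w_n|z(n)|^2/\|K_z\|_w^2$. Then $L(z)^2=\mathbb E(\log N)^2$. Also $\log N=\sum X_p\log p$, where the $X_p$ are independent and $\mathbb P(X_p=l)$ is proportional to $v_l|z_p|^{2l}$. From $v_l\asymp(l+1)^\beta$ we get
$$\mathbb EX_p\le\mathbb EX_p^2\lesssim|z_p|^2(1-|z_p|^2)^{-2}.$$
Minkowski's inequality therefore gives
$$L(z)\lesssim\sum_p\frac{|z_p|\log p}{1-|z_p|^2}. \tag{5}$$
If $\sup|z_p|\le\frac9{10}$, estimating the mean and variance separately gives
$$L(z)\lesssim\ell(z):=\sum_p|z_p|^2\log p+\Big(\sum_p|z_p|^2(\log p)^2\Big)^{1/2}. \tag{6}$$

Put $G(z)=\sum_nb_n(\log n)z(n)$. The term $r=1$ of Lemma 5 yields
$$|G(z)|\le\kappa(g)L(z). \tag{7}$$
Consequently, even for $z$ of infinite support,
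$$|G(z)|\lesssim\kappa(g)\,\ell(z)\qquad\text{if }\sup|z_p|\le\tfrac9{10}\text{ and }\ell(z)<\infty. \tag{8}$$
Indeed, each finite truncation of such a $z$ satisfies
$$\sum_n|b_n|(\log n)|z(n)|\le\|g\|_wL(z)\|K_z\|_w,\qquad\|K_z\|_w^2=\prod_p\big(1+v_1|z_p|^2+O(|z_p|^4)\big). \tag{9}$$
These bounds are uniform in the truncation. So the series $G(z)$ converges absolutely, and we may pass to the limit.

## 3. The estimates of Theorem 1

We assume only that $\kappa(g)\le1$. Taking $z_p=p^{-s}$ in (8) and using (2) gives
$$\varepsilon|g'(s)|\lesssim1\qquad(0<\varepsilon\le1). \tag{10}$$

The idea behind (1) is that the right side of (8) is at most quadratic in $z$. This makes the terms of $g$ with three or more large prime factors negligible. The terms that matter are governed by primes and products of two primes, and these are sparse.

**Proposition 6.** *For $M\ge4$ one can write $-g'=U+V$ on $Q_T$, with $U$ and $V$ measurable, so that*
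$$\varepsilon|V|\lesssim M^{-1/2},\qquad\iint_{Q_T}|U|^2\,d\varepsilon\,dt\lesssim\log M .$$

*Proof.* For $\varepsilon\ge\frac14$ take $V=0$ and use (10). From now on let $\varepsilon<\frac14$ and $\lambda=1/\varepsilon$.

Put $y_j=\exp(2^j)$, and let $J=J(\varepsilon)$ be the least integer with $y_J\ge\lambda^2$. Set
$$Y=y_J\in[\lambda^2,\lambda^4),\qquad X=\max(Y,e^{\lambda/M}).$$
Call a prime *small* if $p\le Y$, *medium* if $Y<p\le X$, and *large* if $p>X$.

We split the absolutely convergent series $-g'(s)=\sum b_n(\log n)n^{-s}$. Let $V$ be the sum over those $n$ that have a medium prime factor. Every other $n$ is uniquely $mr$, with $m$ composed of small primes and $r$ of large primes. Let $\Omega$ count prime factors with multiplicity, and write $U=U_1+U_2+U_3$, where

* $U_1$ contains the terms with $\Omega(r)\ge3$;
* $U_2$ contains those with $\Omega(r)\le2$ and $\log r\le32^J$;
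* $U_3$ contains those with $\Omega(r)\le2$ and $\log r>32^J$.

**Step 1: the term $V$.** We may assume that a medium prime exists. Then $X=e^{\lambda/M}>e$, so $M<\lambda\le Y$. Let $z_p=\zeta p^{-s}$ for medium $p$, and $z_p=p^{-s}$ otherwise. For $|\zeta|\le\sqrt M/2$ we have $\sup|z_p|\le\frac9{10}$, and by (2)
$$\ell(z)\lesssim\lambda+M\log X\lesssim\lambda .$$
By (8), $\varphi(\zeta)=G(z)$ is holomorphic and $O(\lambda)$ on this disc. Since $V=\varphi(1)-\varphi(0)$, the Schwarz lemma gives $|V|\lesssim\lambda M^{-1/2}$.

**Step 2: the term $U_1$.** Let $z_p$ equal $p^{-s}$, $0$ and $\zeta p^{-s}$ for small, medium and large $p$ respectively. Let $|\zeta|\le\rho:=\lambda/2$, and note that $\rho\ge2$. Then $\sup|z_p|\le\frac9{10}$ and $\ell(z)\lesssim\rho^2\lambda$. By (8) and Cauchy's estimates, the coefficient of $\zeta^l$ in $G(z)$ is $O(\lambda\rho^{2-l})$. The sum of these coefficients over $l\ge3$ is $U_1$. Hence $|U_1|\lesssim\lambda/\rho\lesssim1$.

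**Step 3: the term $U_2$.** Every prime that occurs satisfies $\log p\le32^J\le(4\log\lambda)^5$. Apply (9) with $z_p=p^{-1/2}$ for $\log p\le32^J$ and $z_p=0$ otherwise. This gives
$$|U_2|\lesssim(32^J)^{1+v_1/2}\lesssim(\log\lambda)^{5+5v_1/2},$$
which is square integrable over $0<\varepsilon<\frac14$.

**Step 4: the small primes in $U_3$.** Let $\mathcal M_0=\{1,2,4,\dots\}$, and let $\mathcal M_j=\{m\ge2:y_{j-1}<P(m)\le y_j\}$ for $j\ge1$. Let $\mathcal N_j$ be the set of $r$ with $\log r>32^j$ and no prime factor $\le y_j$. For $r\in\mathcal N_j$, the function
$$h_{j,r}(\xi)=\sum_{m\in\mathcal M_j}b_{mr}\log(mr)\,m^{-\xi}$$
is holomorphic in $\mathbb C_0$ and does not depend on $\varepsilon$. We claim that
$$\sum_{r\in\mathcal N_j}\frac{|h_{j,r}(\xi)|^2}{w_r(\log r)^2}\lesssim16^{-j}\qquad\text{for }\operatorname{Re}\xi\ge\tfrac12-2^{-j-2}. \tag{11}$$

Take $S=\{p\le y_j\}$ in Lemma 5. For $p\in S$ we have $|p^{-\xi}|\le\min(2^{-1/4},e^{1/4}p^{-1/2})$. For $j=0$, the claim follows from Lemma 5 and (6) with $z_2=2^{-\xi}$.

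For $j\ge1$, let $z^\zeta_p=p^{-\xi}$ for $p\le y_{j-1}$, and $z^\zeta_p=\zeta p^{-\xi}$ for $y_{j-1}<p\le y_j$. Put $\rho_j=1$ for $j\le4$ and $\rho_j=4^j$ for $j\ge5$. Note that $4^je^{1/4}y_{j-1}^{-1/2}<\frac12$ for $j\ge5$. So for $|\zeta|\le\rho_j$ we have $\sup|z^\zeta_p|\le\frac9{10}$, and by (6) and (2)
$$L(z^\zeta)\lesssim\rho_j^2\,2^j\le32^j<\log r\qquad(r\in\mathcal N_j).$$
By Lemma 5, the holomorphic map
$$\zeta\mapsto\Big(\frac{H_r(z^\zeta)}{\sqrt{w_r}\,\log r}\Big)_{r\in\mathcal N_j}$$
is $O(1)$ in $\ell^2$ on this disc. Since $h_{j,r}(\xi)=H_r(z^1)-H_r(z^0)$, the Schwarz lemma proves (11).

**Step 5: the large primes in $U_3$.** Let $\mathcal R_\varepsilon$ be the set of products $r$ of one or two large primes with $\log r>32^J$. Then $\mathcal R_\varepsilon\subset\mathcal N_j$ for $j\le J$, and $w_r\lesssim1$ on $\mathcal R_\varepsilon$. For $x\ge e$,
$$\#\{r\in\mathcal R_\varepsilon:r\le x\}\le\pi(x)+\sum_{X<p\le\sqrt x}\pi(x/p)\lesssim\frac x{\log x}\Big(1+\log^+\frac{\log x}{\log X}\Big).$$
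Since $\log X\ge1/(M\varepsilon)$, the last factor is at most $1+\log M+\varepsilon\log x$. Therefore
$$\sum_{r\in\mathcal R_\varepsilon,\ l\le\log r<l+1}\frac1r\lesssim\Big(\frac1l+\varepsilon\Big)\log M\qquad(l\ge1). \tag{12}$$

We now pass from counting to a local mean value, in the spirit of Olsen [O]. For summable $(d_r)$ we have the standard inequality
$$\int_T^{T+1}\Big|\sum_r d_rr^{-it}\Big|^2dt\lesssim\sum_l\Big(\sum_{l\le\log r<l+1}|d_r|\Big)^2 .$$
To see this, majorize the indicator of $[T,T+1]$ by $e^{1-(t-T)^2}$. The integral is then $\lesssim\sum|d_rd_{r'}|e^{-(\log(r/r'))^2/4}$. Group the terms into blocks and use $2xy\le x^2+y^2$.

Take $d_r=c_rr^{-1/2-\varepsilon}$, and apply Cauchy–Schwarz and (12) in each block. This gives
$$\int_T^{T+1}\Big|\sum_{r\in\mathcal R_\varepsilon}c_rr^{-s}\Big|^2dt\lesssim\log M\sum_{r\in\mathcal R_\varepsilon}|c_r|^2r^{-2\varepsilon}\Big(\frac1{\log r}+\varepsilon\Big). \tag{13}$$

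Define $W_j(s,\xi)=\sum_{r\in\mathcal R_\varepsilon}h_{j,r}(\xi)r^{-s}$ if $\varepsilon<\frac14$ and $j\le J(\varepsilon)$, and $W_j(s,\xi)=0$ otherwise. By (11), for fixed $s$ this series converges absolutely and uniformly for $\xi$ in the half-plane of (11). Moreover,
$$U_3(s)=\sum_{j\ge0}W_j(s,s).$$
We have $\int_0^\infty r^{-2\varepsilon}(1/\log r+\varepsilon)\,d\varepsilon=\frac34(\log r)^{-2}$. So integrating (13) in $\varepsilon$ and using (11) gives, for each fixed $\xi$ in that half-plane,
$$\|W_j(\cdot,\xi)\|_{L^2(Q_T,\,d\varepsilon\,dt)}\lesssim4^{-j}\sqrt{\log M}.$$

Let $\Gamma_j$ be the boundary of the square obtained by moving each side of $Q_T$ outwards by $2^{-j-2}$. By Cauchy's formula,
$$W_j(s,s)=\frac1{2\pi i}\int_{\Gamma_j}\frac{W_j(s,\xi)}{\xi-s}\,d\xi .$$
Here $|\xi-s|\ge2^{-j-2}$, and $\Gamma_j$ has length at most $6$. Minkowski's inequality yields
$$\|U_3\|_{L^2(Q_T,\,d\varepsilon\,dt)}\lesssim\sum_j2^j4^{-j}\sqrt{\log M}\lesssim\sqrt{\log M}.\qquad∎$$

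**Proof of (1).** Take $M=C\tau^{-2}$, with $C\ge1$ so large that $\varepsilon|V|\le\tau$. Then $(\varepsilon|g'|-\tau)_+\le\varepsilon|U|$, and (1) follows.

**Part 1.** Apply (1) with $\tau/2$ in place of $\tau$, and use Chebyshev's inequality.

**Part 2.** Integrate the distribution function against $q\tau^{q-1}d\tau$, using part 1 and (10).

For the BMOA assertion it suffices to show that $\varepsilon|g'|^2d\varepsilon\,dt$ is a Carleson measure. On a boundary square of side $\delta\le1$, Cauchy–Schwarz and the case $q=4$ give
$$\iint\varepsilon|g'|^2\,d\varepsilon\,dt\le\delta\Big(\iint\varepsilon^2|g'|^4\,d\varepsilon\,dt\Big)^{1/2}\lesssim\delta .$$
For larger squares, cover the part $\varepsilon\le1$ by unit squares, and use $|g'|\lesssim2^{-\varepsilon}\|g\|_w$ for $\varepsilon\ge1$.

**Part 3.** Apply the sub-mean value inequality to $|g'|$ on the disc with centre $\frac12+x+it$ and radius $x/2$, and integrate in $x$. We obtain
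$$\int_\varepsilon^{1/2}|g'(\tfrac12+x+it)|\,dx\lesssim\iint_Dx\,|g'(\tfrac12+x+iy)|\,d\mu,$$
where $D=\{\varepsilon/2<x<\frac34,\ |y-t|<\min(x,\frac14)\}$. This region lies in $Q_{t-1/2}$, and $\mu(D)\lesssim\log(1/\varepsilon)$. By (1) and Cauchy–Schwarz, the right side is
$$\lesssim\tau\,\mu(D)+\sqrt{\mu(D)\log(1/\tau)} .$$
Choose $\tau=1/\log(1/\varepsilon)$, and note that $|g(1+it)|\lesssim\|g\|_w\le1$. ∎

**Remark.** The same estimates, with constants depending on $g$, hold whenever $T_g$ is bounded on a Hardy space $\mathcal H^a$ with $0<a<\infty$. By [BPS, §5], such a symbol satisfies
$$\int_{\mathbb T^\infty}\int_0^\infty|f_\chi(\sigma)|^a|g_\chi'(\sigma)|^2\sigma\,d\sigma\,d\chi\le C\|f\|_{\mathcal H^a}^a,$$
where $f_\chi=\sum a_n\chi(n)n^{-s}$. Take $w\equiv1$ and $f=k_z^{2/a}$, which has norm $1$. Then (3) shows that $\kappa(g)<\infty$, which is all we used.

## 4. Optimality in Theorem 1

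Fix an integer $J\ge1$ and put $R=4^J$. For $R<k\le2R$ let
$$E_k=\{pp':p\in\mathcal P_k,\ p'\in\mathcal P_{k-J}\cup\dots\cup\mathcal P_{k-1}\}.$$
These sets are disjoint. We have $2^k\le\log n\le2^{k+2}$ on $E_k$, and $\sum_{n\in E_k}1/n\asymp J$. Define
$$g_J(s)=\sum_n b_nn^{-s}=\frac1{\sqrt{JR}}\sum_{R<k\le2R}\ \sum_{n\in E_k}n^{-1/2-s},$$
so that $\sum_{n\in E_k}b_n^2\asymp1/R$.

**Lemma 7.** *$\|T_{g_J}\|_w\le\|T_{g_J}\|_{\mathcal H^2}\lesssim1$, uniformly in $J$.*

*Proof.* The first inequality is (4). Split the $N$-th coefficient of $T_{g_J}f$ as $c_N'+c_N''$. Here $c_N'$ collects the factorizations $N=mn$ with $n\in E_k$ and $\log m<2^{k-J}$, and $c_N''$ collects the rest.

In a factorization of the first kind, $n$ is the product of the two largest prime factors of $N$. So each $N$ has at most one such factorization, and
$$\sum|c_N'|^2\le\sum|a_m|^2\sum b_n^2\lesssim\|f\|_{\mathcal H^2}^2 .$$

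Let $\omega_k(N)$ be the number of primes in $\mathcal P_{k-J}\cup\dots\cup\mathcal P_k$ that divide $N$. Then $N$ has at most $\omega_k(N)^2$ divisors in $E_k$, and
$$\sum_k2^k\omega_k(N)\le2^{J+1}\sum_{p\mid N}\log p\le2^{J+1}\log N. \tag{14}$$
Let $B_k(N)$ be the sum of $|a_m|^2b_n^2$ over $mn=N$ with $n\in E_k$ and $\log m\ge2^{k-J}$. Two applications of Cauchy–Schwarz, together with (14), give
$$|c_N''|^2\le\Big(\frac4{\log N}\sum_k2^k\omega_k(N)B_k(N)^{1/2}\Big)^2\lesssim\frac{2^J}{\log N}\sum_k2^k\omega_k(N)B_k(N).$$
Now use $\omega_k(mn)\le\omega_k(m)+2$, $\log N\ge\log m$, and (14) for $m$:
$$\sum_N|c_N''|^2\lesssim\frac{2^J}R\sum_{m\ge2}|a_m|^2\sum_{k:\,2^k\le2^J\log m}\frac{2^k(\omega_k(m)+2)}{\log m}\lesssim\frac{4^J}R\|f\|_{\mathcal H^2}^2 .$$
Since $R=4^J$, the lemma follows. ∎

Let $2^{-2R}\le\varepsilon\le2^{-R-1}$. Keeping only the block $k$ with $1\le2^k\varepsilon<2$, we get
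$$\varepsilon|g_J'(\tfrac12+\varepsilon)|\gtrsim\sqrt{J/R}.$$
On the other hand,
$$|g_J''(\tfrac12+\varepsilon+it)|\lesssim\sqrt{J/R}\,\sum_k4^ke^{-2^k\varepsilon}\lesssim\varepsilon^{-2}\sqrt{J/R}.$$
So $\varepsilon|g_J'(s)|\gtrsim\sqrt{J/R}$ for $0\le t\le c\varepsilon$, where $c>0$ is a small absolute constant. These points form a subset of $Q_0$ of hyperbolic area $\gtrsim R$.

Put $\tau_J=\sqrt{J/R}$. Then $R\asymp\tau_J^{-2}\log(1/\tau_J)$, $\tau_J\to0$ and $\tau_{J+1}\asymp\tau_J$. By Lemma 7, part 1 is therefore optimal for all small $\tau$. So is (1), which implies part 1.

For $\varepsilon\le4^{-R}$ we have $g_J(\frac12+\varepsilon)\gtrsim\sqrt{JR}$. Given a small $\varepsilon$, choose the largest such $J$. Then $R\asymp\log(1/\varepsilon)$ and $J\asymp\log\log(1/\varepsilon)$, so part 3 is optimal.

Finally,
$$\iint_{Q_0}|g_J'|^2\,d\varepsilon\,dt\gtrsim R\tau_J^2=J .$$
The symbols with $\|T_g\|_{\mathcal H^2}<\infty$ form a Banach space under this norm. On it, the seminorms $\|g'\|_{L^2(Q_0\cap\{\varepsilon>1/l\})}$, $l\ge2$, are continuous. We have just shown that they are not uniformly bounded on the unit ball. By the Banach–Steinhaus theorem, some $g$ in this space has $\iint_{Q_0}|g'|^2\,d\varepsilon\,dt=\infty$. By (4), $T_g$ is bounded on every $\mathcal H^2_w$. This completes the proof of Theorem 1. ∎

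## 5. Proof of Theorem 2

**Lower bound.** Fix $m$ and a finite set $F$ of indices $k$ with $2^k\ge\log m$ and $\Lambda_k\ne\emptyset$. Choose $n_k\in\Lambda_k$ attaining $\eta_k(m)$, and let $g=\sum_{k\in F}n_k^{-s}$. Then
$$\|g\|_B\le\sup_{\sigma>0}\sum_k2^{k+1}\sigma e^{-2^k\sigma}\lesssim1 .$$
Testing on the unit vector $\sqrt{w_m}\,m^{-s}$ gives
$$\|T_g\|_w^2\ge\sum_{k\in F}\Big(\frac{\log n_k}{\log(mn_k)}\Big)^2\frac{w_m}{w_{mn_k}}\ge\frac14\sum_{k\in F}\eta_k(m).$$
Hence $C(\Lambda)^2\gtrsim A(\Lambda)$.

Suppose $A(\Lambda)=\infty$. The construction then gives polynomials $g^{(l)}$ with nonnegative coefficients, spectrum in $\Lambda$, $\|g^{(l)}\|_B\le1$ and $\|T_{g^{(l)}}\|_w\ge4^l$. The Dirichlet series $g=\sum_{l\ge1}2^{-l}g^{(l)}$ converges absolutely in $\mathbb C_0$ and lies in $\mathrm{Bloch}_0(\mathbb C_0)$. All the matrices involved are nonnegative, so $\|T_g\|_w\ge2^l$ for every $l$.

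**Upper bound.** Let $g$ have spectrum in $\Lambda$ and $\|g\|_B\le1$. Then $g'$ is bounded in each $\mathbb C_\theta$ with $\theta>0$. By Bohr's theorem, that the abscissae of boundedness and of uniform convergence coincide [B], the series for $g'$ converges uniformly in each of these half-planes.

Choose $\phi\in C_c^\infty((\frac12,2))$ with $\sum_{k\in\mathbb Z}\phi(2^{-k}x)=1$ for $x>0$. Put
$$g_k=\sum_nb_n\phi(2^{-k}\log n)n^{-s}.$$
This is a polynomial with spectrum in $\Lambda_{k-1}\cup\Lambda_k$.

Fix $\sigma>0$, and write $\psi(x)=\phi(x)e^{(1-2^k\sigma)x}$ as $\int_{\mathbb R}\hat\psi(y)e^{-ixy}dy$. Then
$$g_k'(\sigma+it)=\int_{\mathbb R}\hat\psi(y)\,g'(2^{-k}+it+i2^{-k}y)\,dy,\qquad\|\hat\psi\|_1\lesssim\|\psi\|_\infty+\|\psi''\|_\infty\lesssim e^{-2^k\sigma/4}.$$
Hence $\sigma\sup_t|g_k'(\sigma+it)|\lesssim\gamma(2^k\sigma)$, where $\gamma(x)=xe^{-x/4}$.

Multiplication by a Dirichlet polynomial $h$ has norm at most $\sup_t|h(it)|$ on $\mathcal H^2$. Apply Lemma 4 to multiplication by $(g_k')_\sigma$, with $\theta(m)=\tilde\eta_k(m)/w_m$ and $\tilde\eta_k=\eta_{k-1}+\eta_k$. For a polynomial $f$ this gives
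$$\sigma\|f_\sigma(g_k')_\sigma\|_w\lesssim\gamma(2^k\sigma)\Big(\sum_m\frac{|a_m|^2}{w_m}m^{-2\sigma}\tilde\eta_k(m)\Big)^{1/2}.$$
Sum over $k$, and use Cauchy–Schwarz together with $\sum_k\gamma(2^k\sigma)\lesssim1$:
$$\sigma^2\|f_\sigma g_\sigma'\|_w^2\lesssim\sum_m\frac{|a_m|^2}{w_m}\sum_k\tilde\eta_k(m)\gamma(2^k\sigma)m^{-2\sigma}.$$
Integrate against $d\sigma/\sigma$. By (3),
$$\|T_gf\|_w^2\lesssim\sum_m\frac{|a_m|^2}{w_m}\sum_k\frac{2^k\,\tilde\eta_k(m)}{2^{k-2}+2\log m}.$$
Since $\tilde\eta_k\le2$, the indices with $2^{k-1}<\log m$ contribute $O(1)$ to the inner sum. The remaining indices contribute at most $8A(\Lambda)$. ∎

## 6. Proof of Theorem 3

We first show that, for $n\ge2$,
$$\frac{w_m}{w_{mn}}\le\Big(\frac{\log m+(\beta+1)\log P(n)}{\log n}\Big)^\beta. \tag{15}$$
The ratio $v_l/v_{l-1}$ equals $(1+1/l)^\beta$ or $1+\beta/l$. Both are at least $(1+1/(l+\beta))^\beta$; for the second, use $\log(1+\beta/l)\ge\beta/(l+\beta)$. Write $m=\prod p^{x_p}$ and $n=\prod p^{e_p}$. Telescoping gives
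$$\frac{w_{mn}}{w_m}\ge\prod_{p\mid n}\Big(1+\frac{e_p}{x_p+\beta+1}\Big)^\beta\ge\Big(\sum_{p\mid n}\frac{e_p\log p}{(x_p+\beta+1)\log p}\Big)^\beta .$$
Each denominator in the last sum is at most $\log m+(\beta+1)\log P(n)$, and (15) follows.

**The factor $\sqrt{\nu(S)}$, and part 2.** Let $\Lambda=\mathbb N_S\setminus\{1\}$ and $I=\{j:S\cap\mathcal P_j\ne\emptyset\}$. If $n\in\Lambda_k$, then $P(n)\in\mathcal P_j$ for some $j\in I$ with $j\le k$. By (15),
$$\eta_k(m)\lesssim(2^{-k}\log m)^\beta+\sum_{j\in I,\ j\le k}2^{(j-k)\beta}.$$
Summing over $2^k\ge\log m$ gives $A(\Lambda)\lesssim\nu(S)$. Conversely, $\eta_k(1)\ge1/v_1$ for $k\in I$. Thus $A(\Lambda)\asymp\nu(S)$.

Theorem 2 now gives the upper bound in part 1 and its optimality. It also gives part 2, since $\nu(S)=\infty$ when $S$ is infinite.

**The factor $|S|^{-1}$.** Let $S$ be finite and $T_g$ bounded. Then $g\in\mathcal H^2_w$, so $g$ converges absolutely in $\mathbb C_0$. Apply (7) and (5) with $z_p=p^{-s}$ for $p\in S$:
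$$|g'(s)|\lesssim\|T_g\|_w\sum_{p\in S}\frac{\log p}{2\sinh(\sigma\log p)}\le\frac{|S|}{2\sigma}\|T_g\|_w .$$

We check optimality. If $|S|=1$, take $g=p^{-s}$. Otherwise put $D=\log\max S$, and choose for each $p\in S$ a power $n_p$ of $p$ with $D\le\log n_p\le2D$. Let
$$g=\sum_{p<p'\text{ in }S}(n_pn_{p'})^{-s}.$$
Evaluating $g'$ at $1/D$ gives $\|g\|_B\gtrsim|S|^2$.

An integer $N$ is divisible by at most $(\log N)/D$ of the $n_p$. Hence the sum of $(\log n)^2$ over the divisors $n$ of $N$ in the spectrum of $g$ is at most $8(\log N)^2$. By Cauchy–Schwarz and (4),
$$\|T_g\|_w^2\le\|T_g\|_{\mathcal H^2}^2\le8\binom{|S|}2 .$$
So $\|T_g\|_w\lesssim|S|^{-1}\|g\|_B$ for this symbol.

**Part 3.** Let $\Lambda=\{n\ge2:P(n)\le n^{1/u(n)}\}$ and $u_k=u(\exp2^k)$. The integral in the statement converges if and only if $\sum_{k\ge0}u_k^{-\beta}<\infty$. By Theorem 2, it suffices to show that this is equivalent to $A(\Lambda)<\infty$.

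We have $\eta_k=0$ for $k<-1$, and (15) gives
$$\eta_k(m)\lesssim(2^{-k}\log m)^\beta+u_k^{-\beta}.$$
So convergence of the series implies $A(\Lambda)<\infty$.

Conversely, suppose that $k\ge0$ and $u_{k+1}\le2^k$. Put $l=\lceil u_{k+1}\rceil\le2^k$. By Bertrand's postulate there is a prime $p$ with $2^k\le l\log p<2^{k+1}$. Since $u(p^l)\le l$, we have $p^l\in\Lambda_k$, and therefore
$$\eta_k(1)\ge1/v_l\gtrsim u_{k+1}^{-\beta}.$$
For the remaining $k\ge0$ we have $u_{k+1}^{-\beta}\le2^{-k\beta}$. Hence $\sum_{k\ge0}u_k^{-\beta}\lesssim1+A(\Lambda)$. ∎

**Remark.** The Bloch condition remains insufficient even if one also assumes $g\in\mathcal H^2_w$. Choose primes $q_k\in\mathcal P_{2k}$, put $n_k=2^{2^k}q_k$, and let $g=\sum_{k\ge1}k^{-1/4}n_k^{-s}$. Since $\log n_k\asymp4^k$ and $w_{n_k}\asymp2^{k\beta}$, we have $g\in\mathrm{Bloch}_0(\mathbb C_0)\cap\mathcal H^2_w$.

For $m=2^{4^l}$ and $l\le k\le2l$, we have $w_{mn_k}\asymp w_m$ and $\log n_k\ge\log m$. Testing on $m^{-s}$ gives $\|T_g\|_w^2\gtrsim\sum_{k=l}^{2l}k^{-1/2}$, which tends to infinity with $l$.

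## References

[B] H. Bohr, *Über die gleichmäßige Konvergenz Dirichletscher Reihen*, J. Reine Angew. Math. 143 (1913).

[BH] H. Bommier-Hato, *Volterra operators and Hankel forms on Bergman spaces of Dirichlet series*, arXiv:2004.04087.

[BPS] O. F. Brevig, K.-M. Perfekt, K. Seip, *Volterra operators on Hardy spaces of Dirichlet series*, arXiv:1602.04729.

[CW] J. Chen, M. Wang, *Integration operators on spaces of Dirichlet series*, Acta Math. Sin. (Engl. Ser.) 39 (2023).

[GLQ] C. Gómez-Cabello, P. Lefèvre, H. Queffélec, *Volterra operator acting on Bergman spaces of Dirichlet series*, arXiv:2402.12524.

[O] J.-F. Olsen, *Local properties of Hilbert spaces of Dirichlet series*, J. Funct. Anal. 261 (2011).

[R1] *Area operators on Hardy spaces of Dirichlet series II: counterexamples and compactness criteria*, arXiv:2609.06033.

[R2] *Volterra operators bounded precisely for even exponents on Hardy spaces of Dirichlet series*, arXiv:2612.05469.

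[R3] *Sharp coefficient criteria for Volterra operators on Hardy spaces of Dirichlet series*, arXiv:2612.11436.
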